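\documentclass[a4paper,10pt,reqno]{amsart}
\usepackage{amsmath,amssymb,mathrsfs}

\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Rep}{Rep}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\gr}{gr}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Cs}{\mathbb{C}^{\times}}
\newcommand{\dd}{\mathscr{D}}
\newcommand{\Add}{\mathscr{C}}
\newcommand{\Orb}{\mathcal{O}\mathrm{rb}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\IC}{\mathrm{IC}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\s}{\mathfrak{S}}
\newcommand{\bc}{\mathbf{c}}
\newcommand{\bn}{\mathbf{n}}
\newcommand{\bv}{\mathbf{v}}
\newcommand{\tQ}{\widetilde{Q}}
\newcommand{\eu}{\mathsf{eu}}

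\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\begin{document}

\title[Admissible $\dd$-modules for an arbitrary quiver]{Semi-simplicity of admissible $\dd$-modules\\ for an arbitrary quiver}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We decide when the category of admissible $\dd$-modules on the space of representations of a quiver is semi-simple, for every quiver, every dimension vector and every monodromy parameter. Bellamy and Boos did this for the framed cyclic quiver with dimension vector $\varepsilon_\infty+n\delta$. The general answer consists of a finiteness condition and a short list of graphs, which describe how the dimension vector may break up into integral roots. The proof is a reduction to the untwisted case. Under the finiteness condition the category splits into summands, and in each summand the Ext groups between simple objects have the same dimensions as those between Lusztig sheaves for an auxiliary weighted quiver.
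\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Gan and Ginzburg \cite{GG} introduced admissible $\dd$-modules on spaces of framed quiver representations as a geometric approach to category $\mathcal O$ for rational Cherednik algebras. These modules form an abelian category that depends on a character $\chi$, and a basic problem is to find the $\chi$ for which it is semi-simple. Bellamy and Boos \cite[Theorem 1.10]{BB} solved this problem for the framed cyclic quiver with dimension vector $\varepsilon_\infty+n\delta$. They showed that the category is semi-simple exactly when $\chi\cdot\beta\notin\Z$ for all $\beta$ in
\[
\mathcal R_n=\{\beta\in\mathsf R^+\mid \beta_0<n\}\cup\{n\delta\},
\]
where $\mathsf R^+$ is the set of positive roots of the cycle. Their proof goes through the Cherednik algebra and Ariki's criterion for cyclotomic Hecke algebras, so it is tied to this family.

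There are several related results. Bellamy, Nevins and Stafford \cite{BNS} determined when one particular admissible module, the Harish-Chandra module, is semi-simple on a visible stable polar representation. This covers the unframed cyclic quiver with dimension vector $n\delta$. L\H{o}rincz and Walther \cite{LW} described the untwisted equivariant $\dd$-modules on irreducible spherical representations, such as spaces of matrices. Losev proved that category $\mathcal O$ for a quantized symplectic resolution is semi-simple at very generic parameters \cite{Lo2}, and found the exact condition for Gieseker varieties \cite{Lo1}. However, category $\mathcal O$ is only a quotient of the corresponding category of $\dd$-modules, and it can be semi-simple when the latter is not. To our knowledge, no criterion was known for a general quiver. In this article we give one, with no restriction on the quiver, the dimension vector or $\chi$.

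\subsection{Admissible $\dd$-modules}
Let $Q$ be a finite quiver, possibly with loops and multiple arrows, and let $\alpha$ be a dimension vector. The group $G=\prod_i\GL(\alpha_i)$ acts on $X=\Rep(Q,\alpha)$. We regard $\chi\in\C^{Q_0}$ as the character $\sum_i\chi_i\mathrm{Tr}_i$ of $\g=\mathrm{Lie}\,G$. A $\dd_X$-module is \emph{smooth} if the Euler vector field $\eu$ acts locally finitely on its global sections. Following \cite{GG,BB}, we write $\Add_\chi=\Add_\chi(Q,\alpha)$ for the category of \emph{admissible} modules. These are the smooth coherent $(G,\chi)$-monodromic modules whose characteristic variety lies in $X\times\N(X^*)$, where $\N(X^*)$ is the nullcone.

Framings need no separate treatment. One adds a source $\infty$ and takes $\alpha=\varepsilon_\infty+\bv$ and $\chi_\infty=-\chi\cdot\bv$. The scalars in $G$ act trivially and $\chi$ vanishes on them, so the factor of $G$ at $\infty$ can be dropped. This recovers the category of \cite{BB}.

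\subsection{Minimal roots}
Let $(\ ,\ )$ be the symmetrized Euler form, and put $q(\beta)=\frac12(\beta,\beta)$ and $p(\beta)=1-q(\beta)$. An \emph{integral root} is a positive root $\beta$ with $\chi\cdot\beta\in\Z$. It is \emph{minimal} if it is not a sum of two or more integral roots. A representation, or its orbit, is \emph{integral} if the dimension vectors of all its indecomposable summands are integral roots. We will need the condition
\begin{enumerate}
\item[(F)] the nilpotent cone $\N\subset X$ contains only finitely many integral orbits.
\end{enumerate}
It holds for the framed cyclic quiver, whose nilpotent cone has finitely many orbits \cite[Theorem 1.1]{BB}. In general it can be checked from the nilpotent Kac polynomials, for which there is a closed formula \cite{BSV}.

A \emph{minimal decomposition} is an expression $\alpha=\sum_in_i\beta_i$, where the $\beta_i$ are distinct minimal roots and $n_i\ge1$. Its \emph{graph} has a vertex $i$, with label $n_i$, for each term. There are $-(\beta_i,\beta_j)$ edges between $i$ and $j$; this number is non-negative by Lemma \ref{lem:minimal}. There are $p(\beta_i)$ loops at $i$ if $n_i\ge2$, and none if $n_i=1$. We call a labelled graph \emph{elementary} if each connected component is one of the following:
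\begin{enumerate}
\item[(E1)] a single vertex with at most one loop;
\item[(E2)] two vertices with different labels, joined by one edge, without loops;
\item[(E3)] a star without loops or multiple edges, whose centre has label $1$ and whose other vertices have labels at least $2$.
\end{enumerate}
Decompositions of this kind are modelled on those of Crawley-Boevey \cite{CB}, where the condition is $\chi\cdot\beta=0$. Integral real roots also govern the work of Bezrukavnikov and Losev \cite{BeL}.

\subsection{Reduction to an integral parameter}
Our main tool removes the parameter $\chi$. A \emph{type} $\bc$ is the analogue of a minimal decomposition for graded representations; see section \ref{sec:loadings}. It determines a quiver $\Gamma_\bc$ with weighted arrows and a dimension vector $\bn$. These in turn give a finite set $\B'_\bc$ of simple $\GL(\bn)$-equivariant perverse sheaves on $\Rep(\Gamma_\bc,\bn)$, with no twist.

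\begin{theorem}\label{thm:reduction}
Assume \textup{(F)}. The simple objects of $\Add_\chi$ are partitioned into sets $\B_\bc$, indexed by the types, and all Ext groups between objects of different types vanish. For each $\bc$ there is a bijection $\B_\bc\to\B'_\bc$, $L\mapsto L'$, such that
\[
\dim\Ext^k(L_1,L_2)=\dim\Ext^k(L_1',L_2')\qquad\text{for all }k.
\]
\end{theorem}

Here Ext is taken in the equivariant derived categories, so $\Ext^1$ classifies extensions in $\Add_\chi$. The theorem compares dimensions only; we do not construct an equivalence of categories.

The induction functors in the proof are a twisted version, for quivers, of the spiral induction of Lusztig and Yun \cite{LY}. They used it to decompose the derived category of a cyclically graded Lie algebra, and our computation of Ext groups follows the same pattern. The sheaves in $\B'_\bc$ are those that Webster \cite{We} attaches to weighted KLR algebras. The idea of recognizing simple objects by self-duality and almost orthonormality is Lusztig's \cite{Lu2}.

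\subsection{Semi-simplicity}
The following is our main result.

\begin{theorem}\label{thm:main}
For any $Q$, $\alpha$ and $\chi$, the following are equivalent:
\begin{enumerate}
\item[(a)] $\Add_\chi(Q,\alpha)$ is semi-simple.
\item[(b)] Condition \textup{(F)} holds, and the graph of every minimal decomposition of $\alpha$ is elementary.
\end{enumerate}
If $Q$ has no oriented cycles, then \textup{(F)} can be replaced in \textup{(b)} by the condition that every root in every minimal decomposition is real.
\end{theorem}

The criterion is simplest when $\alpha$ is itself a root, as it is in \cite{BB}. Note that $\Add_\chi=0$ unless $\chi\cdot\alpha\in\Z$.

\begin{theorem}\label{thm:root}
Let $\alpha$ be an integral root. Then $\Add_\chi(Q,\alpha)$ is semi-simple if and only if \textup{(F)} holds and $\alpha$ is either minimal or a multiple of a minimal root $\beta$ with $q(\beta)=0$.
\end{theorem}

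In particular, for a root $\varepsilon_\infty+\bv$ of any framed quiver, the category is semi-simple exactly when this root is minimal and has finitely many nilpotent indecomposable representations. For the cyclic quiver this can be made explicit.

\begin{corollary}\label{cor:cyclic}
Let $Q$ be the cyclic quiver framed at the vertex $0$, and suppose that $\varepsilon_\infty+\bv$ is a root, that is, $v_0\ge q(\bv)$. Then $\Add_\chi$ is semi-simple if and only if $\chi\cdot\beta\notin\Z$ for all $\beta\in\mathsf R^+$ with $v_0-\beta_0\ge q(\bv-\beta)$.
\end{corollary}

For $\bv=n\delta$ this set of roots is $\mathcal R_n$. Thus we recover the criterion of Bellamy and Boos, by a proof that uses neither Cherednik algebras nor Hecke algebras.

\subsection{Outline of the article}
Section \ref{sec:roots} contains the facts about roots that we need, and shows that (F) is necessary for semi-simplicity. In section \ref{sec:induced} we construct the induced sheaves and compute the Ext groups between them. Theorem \ref{thm:reduction} is proved in section \ref{sec:reduction}. Theorems \ref{thm:main} and \ref{thm:root} and Corollary \ref{cor:cyclic} are proved in section \ref{sec:ss}.

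\section{Roots and orbital $\dd$-modules}\label{sec:roots}

\subsection{Roots}
We use Kac's theorem \cite{K1}. Over an algebraically closed field, the dimension vectors of the indecomposable representations are the positive roots. A real root ($q=1$) has one indecomposable representation, and an imaginary root ($q\le0$) has infinitely many.

Roots have connected support, and non-zero multiples of imaginary roots are roots. The Weyl group permutes the positive imaginary roots. It moves each of them into the fundamental region, where $(\beta,\varepsilon_i)\le0$ for all $i$. Hence two positive imaginary roots pair non-positively. For a quiver without loops, the $\mathfrak{sl}_2$-theory of its Kac--Moody algebra \cite[\S\S3.6, 5.1]{K2} gives:
\begin{enumerate}
\item[(R)] if $\gamma$ is a real root and $\eta\ne-\gamma$ is a root with $(\gamma,\eta)<0$, then the bracket of the two root spaces is non-zero, and so $\gamma+\eta$ is a root.
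\end{enumerate}
We count the Jordan quiver as an extended Dynkin quiver.

\begin{lemma}\label{lem:orth}
Let $\beta$ lie in the fundamental region, and let $\eta$ be a positive root with $(\beta,\eta)=0$. Then either $\supp\eta\subset\supp\beta$, or the two supports are disjoint and not joined by an arrow. In the first case, if $\eta$ is imaginary, then $\supp\beta$ is extended Dynkin and both $\beta$ and $\eta$ are multiples of its minimal imaginary root $\delta$.
\end{lemma}

\begin{proof}
We have $(\beta,\varepsilon_i)=0$ for all $i$ in $S=\supp\eta$. This fails for a vertex outside $\supp\beta$ and adjacent to it. Since $S$ is connected, the first claim follows.

Suppose that $S\subset\supp\beta$. Then $(\beta|_S,\varepsilon_i)\ge0$ for $i\in S$, strictly if $i$ has a neighbour in $\supp\beta\smallsetminus S$. A connected quiver carrying such a positive vector is either Dynkin, or extended Dynkin with equality at all vertices. If $\eta$ is imaginary we are in the second case. Hence $S=\supp\beta$, and the claim follows.
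\end{proof}

\subsection{The covering quiver}
A \emph{weighting} of $Q$ is a function $\nu:Q_1\to\Z$ that is non-zero on loops. It defines a quiver $\tQ$, without loops, with vertex set $Q_0\times\Z$ and an arrow $(i,k)\to(j,k+\nu_e)$ for each $e:i\to j$ and each $k$. Dimension vectors for $\tQ$ have finite support. Let $\sigma$ be the shift $\varepsilon_{(i,k)}\mapsto\varepsilon_{(i,k+1)}$, and let $\rho$ be the projection $\varepsilon_{(i,k)}\mapsto\varepsilon_i$. Then
\begin{equation}\label{eq:sum}
(\rho\gamma,\rho\gamma')=\sum_{m\in\Z}(\sigma^m\gamma,\gamma').
\end{equation}
Integral and minimal roots of $\tQ$ are defined using $\chi\circ\rho$.

Unless we say otherwise, the quiver $Q$ of the introduction carries the weighting $\nu=1$. Representations of $\tQ$ are then graded representations of $Q$, and they are nilpotent. An indecomposable graded representation stays indecomposable when the grading is forgotten, and its grading is unique up to isomorphism and shift \cite{GoGr}.

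\begin{lemma}\label{lem:lift}
\begin{enumerate}
\item[(a)] Let $M$ be an indecomposable representation over an algebraically closed field. Suppose that multiplying all arrows by $\zeta$ gives an isomorphic representation, where $\zeta$ has order greater than $\dim M$. Then $M$ admits a grading.
\item[(b)] The map $\rho$ sends the positive roots of $\tQ$ onto the positive roots of $Q$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (a). The arrows send the generalized $c$-eigenspace of the isomorphism to the generalized $\zeta c$-eigenspace. As $M$ is indecomposable, the eigenvalues lie in one coset of $\langle\zeta\rangle$. They do not fill this coset, so the generalized eigenspaces define a $\Z$-grading.

Part (b), which also follows from \cite{FW}. Only surjectivity needs proof. The Kac polynomial $A_\beta$ of a positive root $\beta$ is non-zero and has non-negative integer coefficients \cite{HLRV}. Choose a prime $N$ greater than $A_\beta(1)$ and $\sum_i\beta_i$, and a finite field of order congruent to $1$ modulo $N$. The number of absolutely indecomposable representations of dimension $\beta$ over this field is prime to $N$. So one of them is fixed under rescaling by the $N$-th roots of unity. Now apply (a) and Kac's theorem.
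\end{proof}

\begin{lemma}\label{lem:minimal}
For any weighting, distinct minimal roots of $\tQ$ pair non-positively. For $\nu=1$, a root of $\tQ$ lying over a minimal root of $Q$ is minimal, and distinct minimal roots of $Q$ pair non-positively.
\end{lemma}

\begin{proof}
Let $\gamma\ne\gamma'$ be minimal roots of $\tQ$ with $(\gamma,\gamma')>0$. One of them is real, so $\gamma-\gamma'$ is a root by (R). Whatever its sign, one of $\gamma,\gamma'$ is a sum of two integral roots, a contradiction. The other claims follow from Lemma \ref{lem:lift}(b) and \eqref{eq:sum}.
\end{proof}

We say that an integral root $\gamma$ of $\tQ$ \emph{occurs} in $\alpha$ if $\alpha-\rho\gamma$ is a (possibly empty) sum of integral roots of $Q$.

\begin{lemma}\label{lem:real}
Assume \textup{(F)}. Then every integral nilpotent representation of dimension $\alpha$ admits a grading, and every root of $\tQ$ that occurs in $\alpha$ is real.
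\end{lemma}

\begin{proof}
The connected group $\Cs$ permutes the finitely many integral nilpotent orbits, so it preserves each of them. By Krull--Schmidt, Lemma \ref{lem:lift}(a) applies to each indecomposable summand.

If $\gamma$ occurs, then by Lemma \ref{lem:lift}(b) there is an integral nilpotent representation of dimension $\alpha-\rho\gamma$. If $\gamma$ were imaginary, adding the indecomposables of dimension $\gamma$ to it would give infinitely many integral nilpotent orbits.
\end{proof}

\subsection{Orbital modules}
Let $\Orb_\chi$ be the category of smooth coherent $(G,\chi)$-monodromic $\dd_X$-modules supported on $\N$. The Fourier transform preserves smoothness and is compatible with the characteristic varieties of smooth modules \cite[\S3]{HK}. Composing it with the transposition $X^*\simeq X$ gives an equivalence $\Add_\chi\simeq\Orb_{-\chi}$; compare \cite[\S4.1]{BB}. The sign of $\chi$ does not affect which roots are integral, so \emph{from now on we work with $\Orb_\chi$}.

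The stabilizer of $\bigoplus_kM_k^{m_k}$, where the $M_k$ are distinct indecomposables, is connected with reductive part $\prod_k\GL(m_k)$. On the $k$-th factor $\chi$ restricts to $(\chi\cdot\dim M_k)\mathrm{Tr}$. Hence an orbit $O$ carries a non-zero monodromic module if and only if it is integral \cite[\S\S2.3, 2.5]{BB}. In that case it carries a unique irreducible monodromic local system $\mathcal L_O$, which has rank one. We write $\IC(O)$ for its minimal extension.

\begin{proposition}\label{prop:F}
If \textup{(F)} fails, then $\Orb_\chi$ is not semi-simple. If \textup{(F)} holds, then $\Orb_\chi$ is the category of all regular holonomic $(G,\chi)$-monodromic modules supported on $\N$, and its simple objects are the $\IC(O)$ with $O\subset\N$ integral.
\end{proposition}

\begin{proof}
Suppose first that some integral orbit $O\subset\N$ is not stable under $\Cs$. Then $m:\Cs\times O\to\Cs O$ is a finite covering. Let $\mathcal E$ be the local system of rank two on $\Cs$ with non-trivial unipotent monodromy. The local system $m_*(\mathcal E\boxtimes\mathcal L_O)$ is not semi-simple, since its pull-back has $\mathcal E\boxtimes\mathcal L_O$ as a summand. So its minimal extension is not semi-simple. It is smooth, because it is an extension of submodules of $\Cs$-equivariant modules. Thus $\Orb_\chi$ is not semi-simple.

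Now suppose that every integral orbit $O\subset\N$ is stable under $\Cs$. A point of $O$ admits a grading by Lemma \ref{lem:lift}(a), so it is fixed by a cocharacter $z\mapsto(\lambda(z),z)$ of $G\times\Cs$. Therefore $\IC(O)$ is monodromic for $G\times\Cs$, and $\eu$ acts on it semi-simply with eigenvalues in $\Lambda=\Z+\sum_i\Z\chi_i$. In particular $\IC(O)\in\Orb_\chi$.

Since $\C[X]^G_+$ acts locally nilpotently, $\IC(O)$ is generated by an irreducible $G$-module $U$ of sections killed by $\C[X]^G_+$ and by $\eu-c$, for some $c\in\Lambda$. Let $\mathscr M(U,c)$ be the universal monodromic module generated by $U$ with these relations. It lies in $\Orb_\chi$, and there are only countably many pairs $(U,c)$. If $\Orb_\chi$ is semi-simple, then each $\mathscr M(U,c)$ has finite length, so there are countably many integral nilpotent orbits. Their union is constructible, because the set of indecomposable representations is. Over $\C$, this forces their number to be finite.

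Finally, assume (F), and let $\mathscr M$ be a coherent monodromic module supported on $\N$. Let $Z$ be an irreducible component of its support. By Kashiwara's theorem and generic freeness, $\mathscr M$ induces a non-zero monodromic module on a general orbit in $Z$, as in \cite[\S5.3]{BB}. So a general orbit in $Z$ is integral, and by (F) there is a dense orbit $O\subset Z$. On $O$, the module $\mathscr M$ is a regular connection \cite[\S2.3]{BB}. The kernel of the map from $\mathscr M$ to the direct image of this connection has smaller support. By induction $\mathscr M$ is regular holonomic. Its composition factors have the form $\IC(O)$, so it is smooth.
\end{proof}

\section{Induced sheaves}\label{sec:induced}

In this section the weighting $\nu$ is arbitrary and (F) is not assumed. The results will be applied both to $(Q,\chi)$ and to $(\Gamma_\bc,0)$.

\subsection{The Ext pairing}
We work in the bounded constructible derived category of $X/G$, twisted by the $\Cs$-gerbe on $BG$ defined by $\exp(\chi)$. The gerbe is locally trivial, so the six operations and base change are available as in \cite{BL}. The perverse objects correspond to the regular holonomic $(G,\chi)$-monodromic modules. The stalks of any object vanish at non-integral points.

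We use Mochizuki's form of the decomposition theorem \cite{Mo}. It states that the direct image of a semi-simple perverse sheaf under a projective map has semi-simple perverse cohomology and satisfies the relative hard Lefschetz theorem. By Deligne's splitting criterion, such a direct image is also a sum of shifted simple objects in the equivariant category.

Let $K$ be the free $\Z[v^{\pm1}]$-module on the simple perverse objects $L$. A sum of shifted simple objects has a class in $K$, with $[L[-k]]=v^kL$. The \emph{bar involution} of $K$ fixes each $L$ and inverts $v$. Define a bilinear form by
\[
\langle L_1,L_2\rangle=\sum_k\dim\Ext^k(L_1,L_2)\,v^k\ \in\ \delta_{L_1,L_2}+v\Z[[v]].
\]
On complexes with bar-invariant classes, the form is still given by this sum. Order the field $\R((v))$ by the sign of the lowest coefficient. For $x=\sum f_LL$ with $f_L\in\R((v))$,
\begin{equation}\label{eq:norm}
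\langle x,x\rangle\in\Big(\sum f_L^2\Big)(1+v\R[[v]]).
\end{equation}
In particular, the form is positive definite. We will also use the following observation.
\begin{enumerate}
\item[(N)] If $f_L\in\Z[v^{\pm1}]$ are bar-invariant and $\sum f_L^2\le1+O(v)$, then at most one $f_L$ is non-zero, and it equals $\pm1$.
\end{enumerate}

\subsection{Types and loadings}\label{sec:loadings}
Let $V=\bigoplus_iV_i$ be the space on which $G$ acts. A \emph{grading} $\phi$ is a decomposition $V_i=\bigoplus_{s\in\R}V_i^s$ of each $V_i$. It gives weights on $\g$, and hence a parabolic subgroup $P_\phi$ with Levi factor $G_\phi$. It also gives weights on $X$: the component $V^s\to V^{s'}$ of the arrow $e$ has weight $s'-s-\nu_e$. Let $X_\phi^0$, $X_\phi^{\ge}$ and $X_\phi^{>}$ be the parts of $X$ of zero, non-negative and positive weight.

For $u\in\R$, we call the $\tQ_0$-graded space $\bigoplus_{k\in\Z}V^{u+k}$ a \emph{layer} of $\phi$. Its dimension vector is well defined up to shift, and $X^0_\phi$ is the product of the spaces of representations of $\tQ$ on the layers.

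Let $\F$ be a twisted $G_\phi$-equivariant complex on $X_\phi^0$. Pull it back to $X_\phi^\ge$, extend it equivariantly to $\widetilde X_\phi=G\times_{P_\phi}X^\ge_\phi$, and shift by $\dim G/P_\phi+\dim X_\phi^>$. This takes simple perverse sheaves to simple perverse sheaves. The direct image of the result under the projective map $\widetilde X_\phi\to X$ is denoted $\Ind_\phi\F$. As usual, induction is transitive.

A \emph{type} is a family $\bc=(\gamma_i,n_i)_{i\in I}$, where the $\gamma_i$ are minimal roots of $\tQ$, no two of which differ by a shift, and the $n_i\ge1$ satisfy $\sum n_i\rho\gamma_i=\alpha$. We identify types that differ by shifting the $\gamma_i$. \emph{In this section all $\gamma_i$ are assumed to be real.}

Fix a set $A$ having $n_i$ elements of \emph{colour} $i$, and write $\gamma_a=\gamma_i$ if $a$ has colour $i$. Let $r=|A|$, and let $\s$ be the group of colour-preserving permutations of $A$. Borrowing a term from \cite{We}, we call $t\in\R^A$ a \emph{loading} if $t_a-t_b\in\Z$ only when $a$ and $b$ have the same colour and $t_a=t_b$. It is \emph{regular} if the $t_a$ are also distinct. A loading defines a grading up to conjugacy, again written $t$, by
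\[
\dim V_j^s=\sum_{a\,:\,s-t_a\in\Z}\gamma_a(j,s-t_a).
\]
Each layer has dimension vector $n\gamma$, where $n\ge1$ and $\gamma$ is one of the $\gamma_i$.

There is exactly one integral orbit of dimension $n\gamma$. Indeed, write $n\gamma$ as a sum of minimal roots and pair with $\gamma$. By Lemma \ref{lem:minimal}, $\gamma$ appears at least $n$ times, so nothing else appears. Since $\gamma$ is real, an integral representation of dimension $n\gamma$ is therefore the sum of $n$ copies of the indecomposable of dimension $\gamma$.

It follows that $X_t^0$ carries a unique simple perverse object $\F_t$. It is the extension by zero of a shifted local system of rank one, and $\Ext^\bullet(\F_t,\F_t)$ is the cohomology of the classifying space of the stabilizer. We put
\[
\I_t=\Ind_t\F_t .
\]
By hard Lefschetz, $[\I_t]$ is bar-invariant. Let $\B_\bc$ be the set of simple objects that appear in some $\I_t$ of type $\bc$.

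A \emph{wall} is a hyperplane $t_a-t_b=m$ in $\R^A$, where $a\ne b$ and $m\in\Z$. Its \emph{multiplicity} is $-(\sigma^m\gamma_a,\gamma_b)$. For regular loadings, let $d(t,t')$ be the sum of the multiplicities of the walls separating $t$ from $t'$. For any loading, let $t!$ be the product of the quantum factorials $[n]!$ over the layers $n\gamma$.

\begin{proposition}\label{prop:pairing}
\begin{enumerate}
\item[(a)] If $t$ and $t'$ are regular loadings of different types, then $\langle\I_t,\I_{t'}\rangle=0$. If they have the same type, then
\[
\langle\I_t,\I_{t'}\rangle=(1-v^2)^{-r}\sum_{w\in\s}v^{d(t,wt')}.
\]
\item[(b)] If $\hat t$ is a regular loading close to the loading $t$, then $[\I_{\hat t}]=t!\,[\I_t]$.
\end{enumerate}
\end{proposition}

\begin{proof}
Part (a). Let $\mathcal A$ and $\mathcal A'$ be the perverse sheaves on $\widetilde X_t$ and $\widetilde X_{t'}$ whose direct images are $\I_t$ and $\I_{t'}$. By adjunction and base change,
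\[
\Ext^\bullet(\I_t,\I_{t'})=\Ext^\bullet(\mathrm{pr}_1^*\mathcal A,\mathrm{pr}_2^!\mathcal A'),
\]
computed on $\widetilde X_t\times_X\widetilde X_{t'}$. Stratify this variety by the $G$-orbits in $G/P_t\times G/P_{t'}$. The group above is built, by long exact sequences, from the analogous groups on the strata.

A stratum corresponds to a pair of compatible gradings $\phi,\psi$, conjugate to $t,t'$. It has the form $G\times_HY$, with $H=P_\phi\cap P_\psi$ and $Y=X_\phi^\ge\cap X_\psi^\ge$. Decompose $X$ and $\g$ according to the signs of the two weights, so that
\[
Y=X_{00}\oplus X_{0+}\oplus X_{+0}\oplus X_{++}.
\]
Let $f:Y\to X^0_\phi$ and $g:Y\to X^0_\psi$ be the projections. Up to a shift, the stratum contributes
\[
\Ext_H^\bullet(f^*\F_\phi,g^!\F_\psi)=\Ext_H^\bullet(g_!f^*\F_\phi,\F_\psi),
\]
and here $H$ may be replaced by its Levi factor $G_\phi\cap G_\psi$. By base change, $g_!f^*\F_\phi$ is obtained from a twisted complex on $X_{00}$ by pulling back to $X_{00}\oplus X_{+0}$ and extending by zero. So the contribution vanishes unless $X_{00}$ contains an integral point.

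Such a point splits each layer of $\phi$ into integral subrepresentations, according to the value of $\phi-\psi$. The layers have minimal dimension vectors, so $\phi-\psi$ is constant on each layer of $\phi$. The same holds for the layers of $\psi$. Hence the two gradings have the same layers, up to shift. Thus the types agree, and the surviving strata are those with $(\phi,\psi)=(t,wt')$ for $w\in\s$.

On such a stratum $X_{0+}=X_{+0}=0$ and $\F_\phi=\F_\psi$. The self-extensions of this sheaf form $H^\bullet(B(\Cs)^r)$, whose Poincar\'e series is $(1-v^2)^{-r}$. The map $\mathrm{pr}_2$ is a linear embedding of codimension $\dim X_{-+}$, followed by a smooth map of relative dimension $\dim\g_{-+}=\dim\g_{+-}$. The shifts in $\mathcal A$ and $\mathcal A'$ differ by $\dim X_{+-}-\dim X_{-+}$. So the contribution begins in degree
\[
\dim X_{+-}+\dim X_{-+}-\dim\g_{+-}-\dim\g_{-+}.
\]
Among the weights that change sign across the wall $t_a-t_b=m$, those of $X$ outnumber those of $\g$ by $-(\sigma^m\gamma_a,\gamma_b)$. Hence this degree is $d(t,wt')$. It is congruent to $\dim X_t^>+\dim X_{t'}^>$ modulo $2$, for every $w$. So all connecting maps vanish, and the formula follows.

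Part (b). By transitivity it suffices to treat one layer $n\gamma$. We apply (a) to a finite subquiver of $\tQ$ containing $\supp\gamma$, with all weights zero. The only walls of non-zero multiplicity are then $t_a=t_b$, with multiplicity $-2$. So the induced complex $\I$ satisfies
\[
\langle\I,\I\rangle=(1-v^2)^{-n}v^{-n(n-1)/2}[n]!.
\]
On the other hand $[\I]=f\F$, where $\F$ is the unique simple object and $f$ has non-negative coefficients. Since $\langle\F,\F\rangle=\prod_{k=1}^n(1-v^{2k})^{-1}$, we get $f^2=([n]!)^2$. Hence $f=[n]!$.
\end{proof}

\subsection{Integrality}
The next result allows us to recover the simple objects from the pairing. The proof is an induction on the length of a loading, in the spirit of the Kempf--Hesselink stratification.

\begin{proposition}\label{prop:integral}
The $\Z[v^{\pm1}]$-span of the classes $[\I_t]$ of type $\bc$ has basis $\B_\bc$.
\end{proposition}

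\begin{proof}
Give $\R^A$ its standard inner product, and let $K(R)$ be the span of the $[\I_t]$ with $\|t\|<R$. It suffices to show that each $K(R)$ has a basis of simple objects. The complex $\I_t$ depends only on the facet containing $t$ in the arrangement of walls, and this arrangement is locally finite. So $K(R)$ jumps at a discrete set of radii. For $R'$ slightly larger than $R$, the module $K(R')$ is spanned by $K(R)$ and the $[\I_t]$ with $t$ close to one of finitely many points $\tau$ of length $R$. We have $K(0)=0$. Assume that the claim holds for $K(R)$, and fix such a point $\tau$.

For $a\in A$, let $\bar a$ be the pair consisting of the colour of $a$ and $\tau_a$. Put $\bar a\cdot\bar b=(\sigma^{\tau_a-\tau_b}\gamma_a,\gamma_b)$ if $\tau_a-\tau_b\in\Z$, and $\bar a\cdot\bar b=0$ otherwise. By Lemma \ref{lem:minimal}, this is a symmetric Cartan datum. Let $\mathbf f$ be the component of weight $\sum_a\bar a$ in Lusztig's algebra for this datum. If $t$ is regular and $u=t-\tau$, let $\theta_u\in\mathbf f$ be the product of the generators $\theta_{\bar a}$ in the order of the numbers $u_a$. Ties occur only between commuting generators.

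We use two facts from \cite[\S1.2 and Theorem 14.2.3]{Lu2}, with $v$ inverted. First, $\mathbf f$ carries a symmetric form with
\[
\langle\theta_u,\theta_{u'}\rangle=(1-v^2)^{-r}\sum_{w\in\s_\tau}v^{d_\tau(u,wu')}.
\]
Here $\s_\tau$ is the stabilizer of $\tau$, and $d_\tau(u,u')$ is the sum of $-\bar a\cdot\bar b$ over the pairs that $u$ and $u'$ order differently. Second, the $\Z[v^{\pm1}]$-span of the monomials in divided powers has a basis $\mathbf B$ with $\langle b,b'\rangle\in\delta_{b,b'}+v\Z[[v]]$. The elements of $\mathbf B$ are fixed by the bar involution that fixes these monomials. In particular, the form on $\mathbf f$ is positive definite.

Let $t$ and $s$ be regular, with $t$ close to $\tau$. Sorting the walls according to whether they contain $\tau$ gives $d(t,s)=d_\tau(t-\tau,s-\tau)+d'(s)$. Here $d'(s)$ is the total multiplicity of the walls that strictly separate $s$ from $\tau$, and it is invariant under $\s_\tau$. Proposition \ref{prop:pairing}(a) becomes
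\begin{equation}\label{eq:local}
\langle\I_t,\I_s\rangle=\sum_{w\in\s_\tau\backslash\s}v^{d'(ws)}\langle\theta_{t-\tau},\theta_{ws-\tau}\rangle .
\end{equation}
So if a combination of the $\theta_{t-\tau}$ vanishes, then the same combination of the $[\I_t]$ is orthogonal to itself, and hence vanishes. This defines a linear map $\iota:\theta_{t-\tau}\mapsto[\I_t]$, which we extend over $\R((v))$. By Proposition \ref{prop:pairing}(b), $\iota$ sends the monomials in divided powers onto the classes $[\I_t]$ of all loadings $t$ close to $\tau$. Therefore the $\iota(b)$, for $b\in\mathbf B$, are bar-invariant elements of $K$ with the same span as these classes. It remains to show that $\iota(b)$ is congruent to $0$ or to some $\pm L$ modulo $K(R)$.

Let $U$ be the $\R((v))$-span of the $\theta_u$ with $u\cdot\tau<0$. For such $u$ and small $\epsilon>0$ we have $\|\tau+\epsilon u\|<R$. Hence $\iota(U)$ lies in the $\R((v))$-span of $K(R)$. Write $b=x+x'$, with $x'\in U$ and $x\perp U$.

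If $s$ is close to $\tau$ and $w\notin\s_\tau$, then $(ws-\tau)\cdot\tau<0$, because $w\tau\ne\tau$ has the same length as $\tau$. Thus \eqref{eq:local} gives $\langle\iota(x),\I_s\rangle=\langle x,\theta_{s-\tau}\rangle$ for all regular $s$ close to $\tau$. Consequently
\[
\langle\iota(x),\iota(x)\rangle=\langle x,x\rangle\le\langle b,b\rangle=1+O(v).
\]
Since $K(R)$ has a basis of simple objects, $\iota(x)$ and $\iota(b)$ have the same coefficient $f_L$ at every $L\notin K(R)$. By \eqref{eq:norm}, $\sum_{L\notin K(R)}f_L^2\le1+O(v)$. Now (N) completes the proof.
\end{proof}

\section{Reduction to an integral parameter}\label{sec:reduction}

We return to the weighting $\nu=1$, and \textbf{assume (F)} throughout this section. By Lemma \ref{lem:real}, the roots in every type are real. The complexes $\I_t$ are supported on $\N$, so each $\B_\bc$ consists of simple objects of $\Orb_\chi$.

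\subsection{Counting simple objects}

\begin{proposition}\label{prop:exhaust}
Every simple object of $\Orb_\chi$ lies in some $\B_\bc$.
\end{proposition}

\begin{proof}
Let $\mathcal H$ be the space of $G$-invariant $\C$-valued functions on the union of the integral nilpotent orbits. Its dimension is the number of simple objects. So it suffices to show that the functions given by the Euler characteristics of the stalks of the $\I_t$ span $\mathcal H$.

On these functions, $\Ind_\phi$ acts up to sign by the following operation $\ind_\phi$. The value $(\ind_\phi f)(N)$ is the integral of $f(\gr N)$, with respect to Euler characteristic, over the filtrations of $N$ parametrized by the fibre of $\widetilde X_\phi\to X$. For a real root $\gamma$ of $\tQ$, let $1_\gamma$ be the characteristic function of the indecomposable orbit. For regular $t$, the function of $\I_t$ is $\pm\ind_t(\bigotimes_a1_{\gamma_a})$.

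We first claim that, if $\eta$ occurs in $\alpha$, then $1_\eta$ is a linear combination of Hall products of functions $1_\gamma$ with $\gamma$ minimal. By a theorem of Schofield, the positive part of the Kac--Moody algebra of $\tQ$ embeds in the Hall algebra of constructible functions \cite[\S10]{Lu1}. Its image consists of functions supported on indecomposables \cite[\S4]{Jo}. So the root space of a real root $\gamma$ is spanned by $1_\gamma$.

Suppose that $\eta$ is not minimal. Since $(\eta,\eta)=2$, some minimal root $\gamma$ in a decomposition of $\eta$ has $(\eta,\gamma)>0$. By (R), $\eta-\gamma$ is a root. Both $\gamma$ and $\eta-\gamma$ occur in $\alpha$, so both are real, and hence $(\gamma,\eta-\gamma)=-1$. By (R) again, $1_\eta$ is a multiple of $[1_\gamma,1_{\eta-\gamma}]$. The claim follows by induction.

Now let $M=M_1\oplus\dots\oplus M_k$ be integral and nilpotent, with indecomposable summands $M_j$. Grade each $M_j$ (Lemma \ref{lem:real}) and let $\eta_j$ be its graded dimension vector. Translate these gradings by real numbers that are distinct modulo $\Z$. This gives a grading $\phi$ whose layers are the $M_j$. Put $f_M=\ind_\phi(\bigotimes_j1_{\eta_j})$. By the claim and transitivity, $f_M$ lies in the span of the functions of the $\I_t$.

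Let $N=N_1\oplus\dots\oplus N_l$ be another such representation, with graded indecomposable summands. Then $f_M(N)$ is the Euler characteristic of the variety of filtrations of $N$ with $\gr N\simeq M$ as graded representations. The torus $(\Cs)^l\times\Cs$ acts on this variety, by scaling the summands and through the grading of $N$. So we may count only the fixed filtrations. These are the direct sums of filtrations of the $N_j$ by graded subspaces. For such a filtration $\gr N=\bigoplus_j\gr N_j$, and hence $f_M(N)=0$ if $l>k$.

If $l=k$, then each $\gr N_j$ is indecomposable. It is bigraded, with arrows of bidegree $(1,1)$, so the difference of the two degrees is constant. Therefore the filtration of $N_j$ is a translate of the one defined by its grading, and $N_j\simeq\gr N_j$. Thus there are finitely many fixed points, and there is at least one exactly when $N\simeq M$. The matrix $(f_M(N))$ is therefore triangular with positive diagonal entries, and the $f_M$ span $\mathcal H$.
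\end{proof}

\subsection{The quiver of a type}
Let $\bc=(\gamma_i,n_i)_{i\in I}$ be a type, and put $a_{ij}(m)=-(\sigma^m\gamma_i,\gamma_j)$. By Lemma \ref{lem:minimal}, this is non-negative unless $i=j$ and $m=0$.

The weighted quiver $\Gamma_\bc$ has vertex set $I$. For each unordered pair $\{i,j\}$ of distinct vertices and each $m\in\Z$, it has $a_{ij}(m)$ arrows $j\to i$ of weight $m$. Any of these may be replaced by an arrow $i\to j$ of weight $-m$; everything below holds for every such choice. For each $i$ and each $m>0$ there are $a_{ii}(m)$ loops at $i$ of weight $m$. By \eqref{eq:sum}, the total number of arrows between $i$ and $j$ is $-(\rho\gamma_i,\rho\gamma_j)$, and the total number of loops at $i$ is $p(\rho\gamma_i)$.

Apply section \ref{sec:induced} to $\Gamma_\bc$, with dimension vector $\bn=(n_i)$, parameter $0$ and type $(\varepsilon_{(i,0)},n_i)_{i\in I}$. The loadings are the same as for $\bc$, and by construction the walls have the same multiplicities. We write $\I'_t$ for the induced complexes on $E=\Rep(\Gamma_\bc,\bn)$, and $\B'_\bc$ for the set of their simple summands.

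Explicitly, the loading $t$ grades $\C^{n_i}$ by the positions $t_a$ of colour $i$. The space $E_t^\ge$ consists of those $x$ with $x_e(V^s)\subset V^{\ge s+\nu_e}$ for all $e$ and $s$. Up to shift, $\I'_t$ is the direct image of the constant sheaf on $\GL(\bn)\times_{P_t}E_t^\ge$.

\subsection{The proof of Theorem \ref{thm:reduction}}
By Propositions \ref{prop:pairing} and \ref{prop:exhaust}, the sets $\B_\bc$ partition the simple objects, and there are no Ext groups between different sets. Proposition \ref{prop:pairing} also gives $\langle\I_t,\I_s\rangle=\langle\I'_t,\I'_s\rangle$ for all loadings of type $\bc$.

Both forms are positive definite, so $[\I_t]\mapsto[\I'_t]$ extends to an isometry between the two spans. It commutes with the bar involutions. By Proposition \ref{prop:integral}, the two spans have bases $\B_\bc$ and $\B'_\bc$. By \eqref{eq:norm} and (N), the isometry maps one basis to the other up to signs. The signs are positive, because $[\I_t]$ and $[\I'_t]$ have non-negative coefficients. This is the required bijection. \qed

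\section{Semi-simplicity}\label{sec:ss}

The \emph{graph} of a type $\bc$ is the underlying graph of $\Gamma_\bc$, labelled by $\bn$, with the loops at vertices of label $1$ erased. We first decide semi-simplicity in terms of these graphs, and then pass to minimal decompositions.

\subsection{Extensions in codimension one}

\begin{lemma}\label{lem:divisor}
Let $Z'\subset Z$ be irreducible closed $\GL(\bn)$-stable subvarieties of $E$, with $\dim Z'=\dim Z-1$. Then $\Ext^1(\IC(Z),\IC(Z'))\ne0$, where the coefficients are constant.
\end{lemma}

\begin{proof}
Let $d=\dim Z$. Choose an equivariant resolution $f:\widetilde Z\to Z$ containing a smooth invariant divisor $D$ with $f(D)=Z'$. By the decomposition theorem, $\IC(Z)$ is a summand of $f_*\C_{\widetilde Z}[d]$, and $\IC(Z')$ is a summand of $f_*\C_D[d-1]$. Restriction to $D$ gives a morphism
\[
\IC(Z)\to f_*\C_{\widetilde Z}[d]\to f_*\C_D[d]\to\IC(Z')[1].
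\]
The map $f$ is finite outside a subset of $Z$ of codimension at least two. So near a general point of $Z'$ the first arrow is an isomorphism, and the other two are surjective on stalks. Hence the morphism is non-zero.
\end{proof}

\begin{proposition}\label{prop:type}
Assume \textup{(F)}. Then $\Ext^1$ vanishes between all objects of $\B_\bc$ if and only if the graph of $\bc$ is elementary.
\end{proposition}

\begin{proof}
By Theorem \ref{thm:reduction}, we may replace $\B_\bc$ by $\B'_\bc$. Put $Z_t=\GL(\bn)\cdot E_t^\ge$. This is the support of $\I'_t$, and $\IC(Z_t)\in\B'_\bc$ by the decomposition theorem. Loops have positive weight, so they act nilpotently on $Z_t$. They vanish at any vertex whose points are all placed at the same position.

Suppose that the graph is elementary. Then every $Z_t$ lies in a product of nilpotent cones of Lie algebras $\mathfrak{gl}_n$ and of spaces of non-square matrices. A star contributes one space of $n_j\times1$ matrices for each outer vertex $j$, and its central $\Cs$ acts through the groups $\GL(n_j)$. The equivariant perverse sheaves on each factor form a semi-simple category. For non-square matrices this is proved in \cite[\S5]{LW}. For the nilpotent cone it holds because every simple object appears in the Springer sheaf, whose equivariant self-extensions lie in even degrees. The K\"unneth formula now shows that $\Ext^1$ vanishes on $\B'_\bc$.

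For the converse, suppose that $\Ext^1$ vanishes. By Lemma \ref{lem:divisor}, no $Z_{t'}$ has codimension one in another $Z_t$. We use this to exclude every non-elementary graph, after two reductions.

First, parallel edges of the graph have distinct weights when they are oriented in the same way, and the same holds for loops. Moreover, no triangle has all its weights zero. Otherwise, by (R), a sum of two or three shifted roots $\gamma_i$ would be an imaginary root occurring in $\alpha$. This would contradict Lemma \ref{lem:real}.

Second, we may restrict to any subset $J\subset I$. To do so, place all points of each colour outside $J$ at one position, far above the points of $J$ and far from the other colours. Orient the arrows not contained in $J$ from the higher vertex to the lower one. They then vanish on $E_t^\ge$.

\emph{Step 1: a vertex with a loop is isolated and has only one loop.} Let $i$ have label $n\ge2$ and loops of weights $k_1<\dots<k_g$, with $g\ge1$. Place its points at $s_1>\dots>s_n$, with gaps much larger than all the weights. Let $U_1\subset\dots\subset U_n$ be the corresponding flag. For a general element of $E_t^\ge$ the first loop is regular nilpotent, so it determines this flag.

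If $g\ge2$, take $J=\{i\}$, and obtain $t'$ by moving $s_1$ so that $k_{g-1}<s_1-s_2<k_g$. Then $E_{t'}^\ge$ is a hyperplane in $E_t^\ge$, and the first loop is still generically regular. Both collapsing maps are birational onto their images. So $Z_{t'}$ has codimension one in $Z_t$, which is impossible.

If $i$ has a neighbour $j$, take $J=\{i,j\}$. Orient the arrows between them from $j$ to $i$, and let $y$ be the one of smallest weight $l$. Place one point of colour $j$ at $u$ and all the others at one position far above. Then $y$ vanishes on the corresponding hyperplane in $\C^{n_j}$. For $t$ take $u+l$ slightly below $s_2$, and for $t'$ take it slightly above $s_2$. The only change is that the image of $y$ lies in $U_2$ for $t$ and in $U_1$ for $t'$. So $E_{t'}^\ge$ is again a hyperplane in $E_t^\ge$. In both cases a general element determines both flags, through the first loop and $\ker y$. We reach the same contradiction.

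\emph{Step 2: there are no multiple edges.} For $a\ge1$ and $b\ge c\ge1$, consider pairs of maps $y:\C^a\to\C^b$ and $z:\C^c\to\C^b$, and put
\begin{equation}\label{eq:pair}
Z=\{\rk(y,z)\le c\},\qquad Z'=\{\rk(y,z)\le c,\ \rk z<c\}.
\end{equation}
The variety $Z$ is the birational image of a vector bundle over the Grassmannian of $c$-planes in $\C^b$. The variety $Z'$ is the birational image of the irreducible hypersurface $\det z=0$ in this bundle. So $Z'$ has codimension one in $Z$.

Suppose that there are arrows $i\to j$ of weights $l_1<l_2<\cdots$, at least two in number, where $n_i\le n_j$. Take $J=\{i,j\}$; all loops vanish by Step 1. Place the points of colour $i$ at $0$. Place $n_i$ points of colour $j$ at $l_2+\frac12$, and the others at $l_1-\frac14$. This is $t$. To get $t'$, move one point from $l_2+\frac12$ to $l_1+\frac14$. Only the first two arrows are non-zero, and $(Z_t,Z_{t'})$ is the pair \eqref{eq:pair} with $a=c=n_i$ and $b=n_j$. This is impossible.

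\emph{Step 3: edges and paths.} Let $J$ consist of the ends of an edge, or of three distinct vertices forming a path. After shifting the $\gamma_i$, the edges of the path have weight zero. A further edge inside $J$ then has non-zero weight, and we orient it so that its weight is positive. Consider loadings whose points lie in a short interval. All arrows of positive weight vanish, and the $Z_t$ are the images of Lusztig's flag bundles for a quiver of type $\mathsf A_2$ or $\mathsf A_3$. By \cite{Re}, they include every orbit closure for this quiver.

If the ends of an edge have equal labels, then the determinant hypersurface gives a pair of codimension one. So their labels differ.

Now let a path have labels $a,b,c$, with $b$ in the middle and $a\ge c$. Orient both arrows, $y$ and $z$, towards the middle. If $b\ge c$, then \eqref{eq:pair} gives a contradiction. If $2\le b<c$, consider the orbits on which $\rk y=1$ and $\rk z=b-1$. There are two, according to whether the line $\operatorname{im}y$ lies in the hyperplane $\operatorname{im}z$, and their closures form a pair of codimension one. Hence $b=1$ and $a,c\ge2$.

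It follows that a vertex with at least two neighbours has label $1$. Its neighbours have labels at least $2$, so they have no other neighbours. Thus the graph is elementary.
\end{proof}

\subsection{From types to minimal decompositions}
A minimal root of $\tQ$ need not lie over a minimal root of $Q$; see section \ref{sec:example}. However, this does not happen in the situation of Theorem \ref{thm:main}(b).

\begin{lemma}\label{lem:descend}
Assume condition \textup{(b)} of Theorem \ref{thm:main}. If $\gamma$ is a minimal root of $\tQ$ that occurs in $\alpha$, then $\rho\gamma$ is minimal.
\end{lemma}

\begin{proof}
Suppose that $\beta=\rho\gamma$ is not minimal. Then there is a minimal decomposition $\alpha=\sum n_k\beta_k$ such that $\beta=\sum c_k\beta_k$, with $0\le c_k\le n_k$ and $\sum c_k\ge2$. Any root $\gamma'$ over one of the $\beta_k$ is minimal and differs from $\gamma$. By Lemma \ref{lem:minimal} and \eqref{eq:sum},
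\begin{equation}\label{eq:neg}
(\gamma,\gamma')\le0\qquad\text{and}\qquad(\beta,\beta_k)\le0 .
\end{equation}

Among the non-isolated vertices with label at least $2$, choose $k$ with $c_k$ maximal. Since the graph is elementary, $\beta_k$ is real and $k$ has exactly one neighbour $k'$. If $c_k\ge1$, then $c_{k'}\le c_k$, and $(\beta,\beta_k)=2c_k-c_{k'}>0$. This contradicts \eqref{eq:neg}, so $c_k=0$ for all these vertices.

Every edge has an end with label at least $2$. Hence the $\beta_k$ with $c_k>0$ are pairwise orthogonal. By \eqref{eq:neg} they are imaginary, and $q(\beta_k)=0$ if $c_k\ge2$. Thus $\beta$ is a sum of at least two pairwise orthogonal imaginary minimal roots, with repetitions allowed.

Choose an element $w$ of the Weyl group that moves one of them into the fundamental region. The root $w\beta$ has connected support. So Lemma \ref{lem:orth} shows that $w$ moves all of them to multiples of $\delta$, on some extended Dynkin subquiver $Q'$. The difference of two distinct integral multiples of an imaginary root is again a root. By minimality, the summands are therefore equal. So $\beta=c\beta'$, where $c\ge2$, the root $\beta'$ is one of the $\beta_k$, and $w\beta'=m\delta$.

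A simple reflection $s_i$ lifts to the product of the commuting reflections $s_{(i,k)}$ of $\tQ$. Hence $w$ lifts to an isometry $\tilde w$ that preserves the roots of $\tQ$. Now $\tilde w\gamma$ is a real root over $cm\delta$, by Lemma \ref{lem:real}. It is supported on one component of the preimage of $Q'$. This component is not a copy of $Q'$, since $cm\delta$ is imaginary.

So $Q'$ is a cycle, the component is an infinite line, and $\tilde w\gamma$ is an interval with $cm|Q'_0|$ vertices. Its first $m|Q'_0|$ vertices form a root $\eta$ over $m\delta$, with $(\tilde w\gamma,\eta)=1$. Then $\gamma'=\tilde w^{-1}\eta$ lies over $\beta'$ and violates \eqref{eq:neg}.
\end{proof}

\subsection{The proof of Theorem \ref{thm:main}}
By Proposition \ref{prop:F}, Theorem \ref{thm:reduction} and Proposition \ref{prop:type}, the category is semi-simple if and only if (F) holds and the graph of every type is elementary. By Lemmas \ref{lem:lift} and \ref{lem:minimal}, every minimal decomposition lifts to a type with the same graph. So (a) implies (b).

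Assume (b), and let $\bc=(\gamma_i,n_i)$ be a type. By Lemma \ref{lem:descend}, the roots $\beta_i=\rho\gamma_i$ are minimal. Merging equal ones gives a minimal decomposition of $\alpha$, whose graph is elementary.

If $\beta_i=\beta_j$ with $i\ne j$, then $(\beta_i,\beta_i)=(\beta_i,\beta_j)\le0$. So the merged vertex has label at least $2$ and a loop. It is therefore isolated, and $p(\beta_i)=1$. Hence $i$ and $j$ are isolated vertices in the graph of $\bc$, each with at most one loop. The rest of the graph is unchanged by merging. So the graph of $\bc$ is elementary, which proves (a).

Finally, suppose that $Q$ has no oriented cycles, so that $\N=X$. By Kac's theorem, (F) says that every root in a decomposition of $\alpha$ into integral roots is real. Suppose that all minimal decompositions are elementary and involve only real roots. Any root as above has the form $\sum c_i\beta_i$, with $0\le c_i\le n_i$, for some minimal decomposition. The form $q$ is positive on such non-zero vectors. This is clear for (E1) and (E2). For (E3) we have $q=c_0^2+\sum_jc_j(c_j-c_0)$, where the centre has coefficient $c_0\le1$. So (F) holds. \qed

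\subsection{The proof of Theorem \ref{thm:root}}
Suppose that the category is semi-simple and that $\alpha$ is not minimal. Let $\tilde\alpha$ be a root of $\tQ$ over $\alpha$. It is real by Lemma \ref{lem:real}, and it is not minimal by Lemma \ref{lem:descend}. So $\tilde\alpha=\sum c_{ik}\sigma^k\gamma_i$ for a type $\bc$ with $n_i=\sum_kc_{ik}$ and $\sum n_i\ge2$. The graph of $\bc$ is elementary.

We can compute $q(\tilde\alpha)=1$ on the support of $(c_{ik})$ in the covering quiver of $\Gamma_\bc$. Each connected piece of this support is a path, or a star whose centre has coefficient $1$. Such a piece contributes at least $1$ to $q$, with equality only if all its coefficients equal $1$. So there is only one piece, and all its coefficients are $1$.

In particular the graph of $\bc$ is connected. If it had no loop, then the piece would map injectively to it, and all labels would be $1$. This is impossible for an elementary connected graph with $\sum n_i\ge2$. So the graph is a single vertex with one loop. Thus $\alpha$ is a multiple of a root $\rho\gamma_i$ with $q(\rho\gamma_i)=0$, and this root is minimal by Lemma \ref{lem:descend}.

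Conversely, assume (F). If $\alpha$ is minimal, then Theorem \ref{thm:main} applies at once. Let $\alpha=n\beta$, with $\beta$ minimal and $q(\beta)=0$. It suffices to show that this is the only minimal decomposition, since its graph is of type (E1).

Let $n\beta=\sum n_i\beta_i$ be a minimal decomposition. Each $(\beta,\beta_i)$ is non-positive by Lemma \ref{lem:minimal}, and so all of them vanish. By Lemma \ref{lem:orth}, there is a $w$ such that $w\beta=m\delta$ on an extended Dynkin subquiver $Q'$. Moreover, each $w\beta_i$ is supported either on $Q'$ or away from $Q'$. The terms $n_i\beta_i$ of the second kind add up to zero, so there are none.

If $\beta_i$ were real, then $\beta_i+k\beta$ would be a root for every $k\in\Z$. Choose $k$ so that $\beta_i+k\beta$ is positive and $\beta_i+(k-1)\beta$ is negative. Their difference would express $\beta$ as a sum of two integral roots, which is impossible. So $\beta_i$ is imaginary and proportional to $\beta$. By minimality, $\beta_i=\beta$. \qed

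\subsection{The proof of Corollary \ref{cor:cyclic}}
For $\mathbf u$ in the root lattice of the cycle, $p(\varepsilon_\infty+\mathbf u)=u_0-q(\mathbf u)$. The affine Weyl group moves $\varepsilon_\infty+\mathbf u$ to $\varepsilon_\infty+k\delta$, where $k=p(\varepsilon_\infty+\mathbf u)$; see \cite[\S12.6]{K2}. So $\varepsilon_\infty+\mathbf u$ is a root if and only if $p(\varepsilon_\infty+\mathbf u)\ge0$.

Condition (F) holds, and $\alpha=\varepsilon_\infty+\bv$ is indivisible. By Theorem \ref{thm:root}, we must show that $\alpha$ fails to be minimal if and only if $p(\alpha-\beta)\ge0$ for some integral $\beta\in\mathsf R^+$. If there is such a $\beta$, then $\alpha=(\alpha-\beta)+\beta$ is not minimal.

Conversely, let $\alpha=\alpha'+B$, where $\alpha'$ is a root with $\alpha'_\infty=1$, and $B=\sum_j\beta^j$ is a non-empty sum of integral roots in $\mathsf R^+$. If $q(B)=0$, then $B$ is a multiple of $\delta$, and we take $\beta=B$. If $(\alpha,\beta^j)>0$ for some $j$, then
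\[
p(\alpha-\beta^j)=p(\alpha)+(\alpha,\beta^j)-q(\beta^j)\ge0 .
\]
In the remaining case $q(B)\ge1$ and all $(\alpha,\beta^j)\le0$, so
\[
p(\alpha-\beta^1)=p(\alpha')-(\alpha,B-\beta^1)+q(B)-q(\beta^1)\ge0 . \eqno\qed
\]

\subsection{Example: the enhanced nilpotent cone}\label{sec:example}
Theorem \ref{thm:reduction} gives information beyond the semi-simple case, already for the framed Jordan quiver with $\bv=n$. Suppose that $\chi_0$ is rational with denominator $m$.

The positive roots of $\tQ$ that do not involve the framing are intervals, and the minimal ones are those of length $m$. The roots that involve the framing once are given by the contents of partitions. Such a root is minimal exactly when the partition is an $m$-core. So the types correspond to the $m$-cores of size $n-mw$, with $w\ge0$, and $\Add_\chi$ is a direct sum of categories indexed by these cores.

The summands with $w=0$ are semi-simple, with one simple object. For $w\ge1$, the graph has a vertex labelled $1$, joined by $m$ edges to a vertex labelled $w$. The latter carries a loop if $w\ge2$. This graph is never elementary, so none of these summands is semi-simple. They are present if and only if $m\le n$, in agreement with \cite{BB}.

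\end{document}
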